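\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[style=remark]{remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ing}{\mathsf{ing}}

\title{Stability of the Ingleton Inequality via a Function of One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matveev and Romashchenko proved four theorems that bound the violation of the
Ingleton inequality when certain conditional mutual informations are small.
We give a short proof of all four. To a pair of random variables we attach a
bounded monotone function of one real variable, and we show that the Ingleton
expression controls its increments. One integration then gives the bounds of
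order $\sqrt\epsilon$, and repeated halving gives those of order
$\epsilon\log\epsilon^{-1}$. The proof needs no Ahlswede--K\"orner lemma, no
symmetrization, no previously known non-Shannon inequality, and no computer
verification. It also lowers the error in the six-variable theorem from
$O(\sqrt\epsilon)$ to $O(\epsilon\log\epsilon^{-1})$, which answers a question
of Csirmaz.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the \emph{Ingleton expression}
\[
  \ing(X,Y,A,B):=I(X:Y|A)+I(X:Y|B)+I(A:B)-I(X:Y)
\]
of four jointly distributed random variables. It has two aims:
\begin{enumerate}[label=(\Roman*)]
\item to derive all the stability theorems of Matveev and
  Romashchenko~\cite{MR} from one elementary lemma;
\item to make every step, including the proof of that lemma, short enough to
  be checked by hand.
\end{enumerate}

\subsection{Almost-entropic points and the Ingleton inequality}

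The joint entropies of all subtuples of a tuple of random variables form an
\emph{entropic} point, and limits of such points are called
\emph{almost entropic}. The inequality $\ing\ge0$ holds for ranks of linear
subspaces~\cite{Ing}, but it fails at some entropic points. The size of this
failure is a central question in the study of the cone of almost-entropic
points; see~\cite{MR} for the geometric background.

\subsection{Conditional versions of the Ingleton inequality}

Each of the conditions
\[
  I(X:A|Y)=I(Y:A|X)=0
  \qquad\text{and}\qquad
  I(Y:A|X)=I(X:Y|A)=0
\]
forces $\ing(X,Y,A,B)\ge0$, see~\cite{KR,Stu}. The theorems of~\cite{MR}
describe what happens when such conditions hold only approximately. Three
routes to these theorems are known.

The original proof works with tropical probability spaces. It adjoins a long
sequence of copies of $A$, applies the Ahlswede--K\"orner lemma to them, and,
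for the last two theorems, symmetrizes the distribution in $A$ and $B$.

Csirmaz~\cite{Csi} removed the tropical spaces and obtained explicit constants.
His proof retains the sequence of copies, the symmetrization, and the
Ahlswede--K\"orner lemma, a coding theorem that is quoted without proof. It
also uses several Shannon-type inequalities whose verification is left to a
solver.

The third route passes through infinite families of non-Shannon inequalities.
The first two theorems follow from the families of Mat\'u\v s~\cite{Mat} (see
also~\cite{CC}), the third from a family of Dougherty, Freiling and
Zeger~\cite{DFZ}, and the fourth from a family of Csirmaz~\cite{Csi}. This
avoids coding theorems, but it takes three separate inductions, each with its
own coefficients and auxiliary inequalities.

\subsection{Main results}

We prove the four theorems of~\cite{MR}, listed in their original order, in the
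following explicit form. Logarithms are binary. For $0<\epsilon\le1$ put
\[
  \eta(\epsilon):=2\epsilon\log(2/\epsilon),
  \qquad\text{and let}\quad\eta(0):=0 .
\]

\begin{restatable}{theorem}{thone}\label{th:1}
If $\epsilon\ge0$ and $\max\{I(X:A|Y),I(Y:A|X)\}\le\epsilon\cdot I(X:Y)$, then
\[
  \ing(X,Y,A,B)\ge-2\sqrt\epsilon\cdot I(X:Y).
\]
\end{restatable}

\begin{restatable}{theorem}{thtwo}\label{th:2}
If $\epsilon\ge0$ and $\max\{I(Y:A|X),I(X:Y|A)\}\le\epsilon\cdot I(X:A)$, then
\[
  \ing(X,Y,A,B)\ge-2\sqrt\epsilon\cdot I(X:A).
\]
\end{restatable}

The other two theorems share the hypothesis
\begin{equation}\label{eq:four}
  \max\{I(X:A|Y),\,I(Y:A|X),\,I(X:B|Y),\,I(Y:B|X)\}\le\epsilon\cdot I(X:Y).
\end{equation}

\begin{restatable}{theorem}{ththree}\label{th:3}
If \eqref{eq:four} holds with $0\le\epsilon\le1$, then
\[
  \ing(X,Y,A,B)\ge-\eta(\epsilon)\cdot I(X:Y).
\]
\end{restatable}

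\begin{restatable}{theorem}{thfour}\label{th:4}
Let $(X,Y,A,B,C,D)$ satisfy \eqref{eq:four} with $0\le\epsilon\le1$.
\begin{enumerate}[label=(\alph*)]
\item For every real $\tau$, at least one of the following holds:
  \begin{align*}
    \ing(X,Y,A,B)&\ge\big(\tau-\eta(\epsilon)\big)\cdot I(X:Y),\\
    \ing(X,Y,C,D)&\ge\big(-\tau-\eta(\epsilon)\big)\cdot I(X:Y).
  \end{align*}
\item $\ing(X,Y,A,B)+\ing(X,Y,C,D)\ge-2\eta(\epsilon)\cdot I(X:Y)$.
\end{enumerate}
\end{restatable}

\begin{remark}
In~\cite{MR} and~\cite{Csi} the error in Theorem~\ref{th:4} is
$O(\sqrt\epsilon)$. That version follows from ours: on $[0,1]$ we have
$\eta(\epsilon)=O(\sqrt\epsilon)$, and for $\epsilon>1$ the trivial bound
$\ing\ge-I(X:Y)$ suffices. Whether the error can be lowered to
$O(\epsilon\log\epsilon^{-1})$ was left open in~\cite{Csi}.
\end{remark}

\begin{remark}
The Appendix contains two complements on which the proofs do not depend. The
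first establishes a family of inequalities proposed in~\cite{Csi}. The second
shows that the exponent $1/2$ in Theorem~\ref{th:1} is optimal; in~\cite{MR}
the best exponent is placed between $1/2$ and $2/3$.
\end{remark}

\subsection{Method and sources}

Fix the pair $(X,Y)$. For a variable $W$ distributed jointly with it, define
the \emph{defect}
\[
  d(W):=I(X:W|Y)+I(Y:W|X).
\]
For $t\ge0$ let
\[
  \phi(t):=\inf\{\,I(X:Y|W)\;:\;d(W)\le t\,\},
\]
where $(X,Y,W)$ ranges over all extensions of $(X,Y)$. Thus $\phi(t)$ is the
mutual information that cannot be removed by conditioning on a variable of
defect at most $t$. The function $\phi$ is non-increasing and depends only on
the distribution of $(X,Y)$. A constant $W$ is always admissible, so
\[
  0\le\phi(t)\le I(X:Y).
\]

\begin{restatable}{lemma}{lmain}\label{l:main}
For every extension $(X,Y,A,B)$ of $(X,Y)$ and every $t\ge0$,
\begin{enumerate}[label=(\alph*)]
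\item $\phi\big(t+d(A)\big)+\phi\big(t+d(B)\big)\le\phi(t)+t+\ing(X,Y,A,B)$;
\item $\phi\big(t+d(A)\big)\le\phi(t)+t+\ing(X,A,Y,B)$.
\end{enumerate}
\end{restatable}

So a negative Ingleton expression makes $\phi$ drop over every step of length
$d(A)$ near the origin. As $\phi$ is bounded, short steps allow only a small
violation. This is the whole mechanism behind the four theorems.

Several ingredients come from earlier work. The function $\phi$ is the lower
boundary of a projection of the tension region of Prabhakaran and
Prabhakaran~\cite{PP}. Replacing the left side of~(a) by zero gives the
inequality of Makarychev, Makarychev, Romashchenko and
Vereshchagin~\cite{MMRV}, which is written as an infimum over $W$
in~\cite{MRb}. The passage from $W$ to $(W,A)$ goes back to
Mat\'u\v s~\cite{Mat} and also drives the constructions of~\cite{MR,Csi}.
Close analogues of the two estimates in Section~\ref{s:construction} are
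stated, without derivation, in the inductive proof in~\cite{Csi}. From that
paper we also borrow the joint treatment of Theorems~\ref{th:1} and~\ref{th:2}
and the deduction of Theorem~\ref{th:4}(a) from~(b). Our integration and
halving correspond to the counting arguments of~\cite{MR}.

The simplification has two sources. First, we measure $W$ by $d(W)$ rather than
by $H(W|X)+H(W|Y)$. Then $W$ need not be a function of $(X,Y)$, the
Ahlswede--K\"orner lemma has no role, and the key estimate becomes a termwise
comparison. Second, we take the infimum over $W$ before iterating. Random
variables are then handled only once, with a single auxiliary variable, and the
rest of the proof concerns a real function. The same function serves for
$(A,B)$ and for $(C,D)$, and its monotonicity replaces symmetrization.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Random variables take finitely many values, and juxtaposition, as in $XY$,
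denotes a joint variable. We write $\ing(X,Y,A,B|W)$ for the Ingleton
expression with all four terms additionally conditioned on $W$. Expanding the
definitions gives
\begin{equation}\label{eq:ten}
\begin{split}
  \ing(X,Y,A,B)={}&H(XY)+H(XA)+H(YA)+H(XB)+H(YB)\\
  &-H(X)-H(Y)-H(AB)-H(XYA)-H(XYB)
\end{split}
\end{equation}
and two formulas for the defect,
\begin{align}
  d(W)&=H(W|X)+H(W|Y)-2H(W|XY),\label{eq:d1}\\
  d(W)&=2I(XY:W)-I(X:W)-I(Y:W).\label{eq:d2}
\end{align}

\subsection{Gluing}\label{ss:glue}

Two extensions $(X,Y,A,B)$ and $(X,Y,W)$ of the same pair are both marginals of
the distribution $p(x,y,a,b)\,p(w|x,y)$, in which
\begin{equation}\label{eq:markov}
  I(W:AB|XY)=0 .
\end{equation}
This is the device behind the Copy Lemma~\cite{ZY,DFZ}. Apart from it we use
only the chain rule and the non-negativity of conditional mutual information.

\section{Main lemma}\label{s:construction}

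\lmain*

\begin{proof}
Take any extension $(X,Y,W)$ with $d(W)\le t$, and glue it to $(X,Y,A,B)$ so
that \eqref{eq:markov} holds.

\medskip\noindent\textbf{Step 1 (joining).}
We have $H(WA|X)\le H(W|X)+H(A|X)$, and likewise given $Y$. Given $XY$ there is
equality, by~\eqref{eq:markov}. Hence \eqref{eq:d1} yields
$d(WA)\le d(W)+d(A)\le t+d(A)$. The same holds for $B$. By the definition
of~$\phi$,
\begin{equation}\label{eq:join}
  \phi\big(t+d(A)\big)\le I(X:Y|WA),\qquad
  \phi\big(t+d(B)\big)\le I(X:Y|WB).
\end{equation}

\medskip\noindent\textbf{Step 2 (conditioning).}
We show that conditioning on $W$ raises each of the two Ingleton expressions by
at most $t$. For a subtuple $S$ of $(X,Y,A,B)$ put
$w(S):=I(S:W)=H(S)-H(S|W)$. The function $w$ is monotone in $S$, and
$w(S)\le w(XYAB)=w(XY)$ by~\eqref{eq:markov}. From~\eqref{eq:ten},
\begin{align*}
  &\ing(X,Y,A,B)-\ing(X,Y,A,B|W)\\
  &\qquad=[w(XB)-w(X)]+[w(YB)-w(Y)]+[w(XY)-w(AB)]\\
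  &\qquad\quad+w(XA)+w(YA)-w(XYA)-w(XYB),\\[1ex]
  &\ing(X,A,Y,B)-\ing(X,A,Y,B|W)\\
  &\qquad=[w(XB)-w(X)]+[w(AB)-w(A)]+[w(XY)-w(YB)]\\
  &\qquad\quad+w(XA)+w(YA)-w(XYA)-w(XAB).
\end{align*}
In both formulas the square brackets are non-negative, and the last four terms
add up to at least $w(X)+w(Y)-2w(XY)$. By~\eqref{eq:d2} this equals
$-d(W)\ge-t$.

\medskip\noindent\textbf{Step 3 (taking the infimum).}
Discarding non-negative terms, we get
\begin{align*}
  \ing(X,Y,A,B|W)&\ge I(X:Y|WA)+I(X:Y|WB)-I(X:Y|W),\\
  \ing(X,A,Y,B|W)&\ge I(X:A|WY)-I(X:A|W)=I(X:Y|WA)-I(X:Y|W),
\end{align*}
where the equality compares the two chain-rule expansions of $I(X:YA|W)$.
Together with \eqref{eq:join} and Step~2, this gives
\begin{align*}
  \phi\big(t+d(A)\big)+\phi\big(t+d(B)\big)&\le I(X:Y|W)+t+\ing(X,Y,A,B),\\
  \phi\big(t+d(A)\big)&\le I(X:Y|W)+t+\ing(X,A,Y,B).
\end{align*}
Take the infimum over $W$.
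\end{proof}

\section{Inequalities with error $O(\sqrt\epsilon)$}\label{s:sqrt}

\thone*
\thtwo*

\begin{proof}[Proof of both theorems]
We show that every four-tuple satisfies
\begin{equation}\label{eq:sqrt}
  \min\{\ing(X,Y,A,B),\ \ing(X,A,Y,B)\}\ge-\sqrt{2\,d(A)\,I(X:Y)}.
\end{equation}
Denote the left side by $-v$ and put $a:=d(A)$. We may assume that $v>0$. Since
$\phi\ge0$, Lemma~\ref{l:main} gives $v-t\le\phi(t)-\phi(t+a)$ for all $t\ge0$.
The function $\phi$ is monotone, so we can integrate over $[0,v]$:
\[
  \frac{v^2}{2}\le\int_0^v\phi-\int_a^{v+a}\phi
  =\int_0^a\phi-\int_v^{v+a}\phi\le a\cdot I(X:Y).
\]
This is~\eqref{eq:sqrt}. Under the hypothesis of Theorem~\ref{th:1} we have
$a\le2\epsilon\,I(X:Y)$, so both expressions in~\eqref{eq:sqrt} are at least
$-2\sqrt\epsilon\,I(X:Y)$. The bound on the first is Theorem~\ref{th:1}. The
bound on the second is Theorem~\ref{th:2} with the names of $Y$ and $A$
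exchanged.
\end{proof}

\section{The inequality for six variables}\label{s:six}

\thfour*

\begin{proof}
Put $J:=\ing(X,Y,A,B)$, $K:=\ing(X,Y,C,D)$ and $\delta:=\max\{d(A),d(B)\}$.
Since $\phi\ge0$, Lemma~\ref{l:main}(a) for $(X,Y,C,D)$ gives
\begin{equation}\label{eq:lower}
  \phi(t)\ge-K-t\qquad\text{for all }t\ge0 .
\end{equation}
Fix an integer $n\ge1$ and let $c:=J+(n-1)\delta$. For $0\le t\le(n-1)\delta$,
Lemma~\ref{l:main}(a) for $(X,Y,A,B)$ and the monotonicity of $\phi$ give
$2\phi(t+\delta)\le\phi(t)+c$, that is,
\[
  \phi(t+\delta)-c\le\tfrac12\big(\phi(t)-c\big).
\]
Apply this at $t=0,\delta,\dots,(n-1)\delta$. As $c\ge J\ge-I(X:Y)$, we obtain
\[
  \phi(n\delta)-c\le2^{-n}\big(\phi(0)-c\big)\le2^{1-n}I(X:Y).
\]
Comparison with \eqref{eq:lower} at $t=n\delta$ shows that every six-tuple
satisfies
\begin{equation}\label{eq:log}
  J+K\ge-(2n-1)\,\delta-2^{1-n}I(X:Y).
\end{equation}

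By \eqref{eq:four} we have $\delta\le2\epsilon\,I(X:Y)$. If $\epsilon=0$, let
$n\to\infty$. Otherwise take $n:=\lfloor\log(2/\epsilon)\rfloor\ge1$. Then
$2^{-n}\le\epsilon$, and
\[
  J+K\ge-4n\epsilon\cdot I(X:Y)\ge-2\eta(\epsilon)\cdot I(X:Y).
\]
This proves~(b). If both inequalities in~(a) failed, adding them would
contradict~(b).
\end{proof}

\begin{remark}
Csirmaz~\cite{Csi} showed that the $O(\sqrt\epsilon)$ version of
Theorem~\ref{th:4} survives if the hypothesis on $B$ is relaxed to
$d(B)=O(\sqrt\epsilon)\,I(X:Y)$. The lemma gives this as well. Put
$v:=-J-K-d(B)$, and use \eqref{eq:lower} to bound $\phi(t+d(B))$ in
Lemma~\ref{l:main}(a). The result is $v-2t\le\phi(t)-\phi(t+d(A))$. If $v>0$,
integration over $[0,v/2]$ gives $v^2/4\le d(A)\,I(X:Y)$. Hence
$J+K\ge-d(B)-2\sqrt{d(A)\,I(X:Y)}$.
\end{remark}

\section{The Ingleton inequality with error
  $O(\epsilon\log\frac1\epsilon)$}\label{s:log}

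\ththree*

\begin{proof}
Take $(C,D):=(A,B)$ in Theorem~\ref{th:4}(b).
\end{proof}

\begin{remark}
Inequalities \eqref{eq:sqrt} and \eqref{eq:log} are unconditional, and their
two sides are continuous in the joint entropies. They therefore hold at all
almost-entropic points, and so do Theorems~\ref{th:1}--\ref{th:4}.
\end{remark}

\appendix
\section*{Appendix: Two complements}

\paragraph{The family proposed by Csirmaz.}
Keep $J$ and $K$ from Section~\ref{s:six}, and put $a:=d(A)$, $b:=d(B)$ and
$N:=2^k$. The inequality
\begin{equation}\label{eq:family}
  (N-1)(J+K+a-b)+I(X:Y|A)+k(N-1)\,a+kN\,b\ge0
\end{equation}
was checked numerically for $k\le9$ in~\cite{Csi} and left open in general. We
prove it for every $k\ge1$.

Label a complete binary tree with $N$ leaves as follows. The root has label
$a$, and the children of a node with label $t$ have labels $t+a$ and $t+b$. Sum
Lemma~\ref{l:main}(a) over the labels of the $N-1$ inner nodes. After
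cancellation,
\[
  \sum_{\text{leaves}}\phi(t)\le\phi(a)+(N-1)J+\sum_{\text{inner nodes}}t .
\]
On the right, $\phi(a)\le I(X:Y|A)$. On the left, use $\phi\ge0$ at one leaf
with label $(k+1)a$, and use \eqref{eq:lower} at the other $N-1$ leaves. This
gives
\[
  (N-1)(J+K)+I(X:Y|A)+T-(k+1)a\ge0,
\]
where $T$ is the sum of all labels:
\[
  T=\sum_{j=0}^k\big(2^ja+j2^{j-1}(a+b)\big)=(k+1)N\,a+\big((k-1)N+1\big)\,b .
\]
Substituting this value of $T$ yields~\eqref{eq:family}.

\paragraph{The exponent in Theorem~\ref{th:1}.}
We start with continuous variables and discretize them afterwards. Let $A,B,Z$
be independent standard Gaussian variables, and for large $u$ let
\[
  X:=\sqrt u\,B+A+Z,\qquad Y:=\sqrt u\,B+A-Z .
\]
Then $I(A:B)=I(X:Y|B)=0$. The variance of $X$ is $u+2$. Its conditional
variances given $Y$, given $A$, and given $YA$ are $\frac{4(u+1)}{u+2}$, $u+1$
and $\frac{4u}{u+1}$, respectively. Therefore
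\begin{align*}
  I(X:Y)&=\tfrac12\log\tfrac{(u+2)^2}{4(u+1)}=\Theta(\log u),\\
  I(X:A|Y)=I(Y:A|X)&=\tfrac12\log\tfrac{(u+1)^2}{u(u+2)}=\Theta(u^{-2}),\\
  -\ing(X,Y,A,B)&=\tfrac12\log\tfrac{u(u+2)^2}{(u+1)^3}=\Theta(u^{-1}).
\end{align*}
By the chain rule, each of these quantities is a linear combination of
unconditional mutual informations between disjoint parts of the non-degenerate
vectors $(X,Y,A)$, $(X,Y,B)$ and $(A,B)$, all of which are finite. Mutual
information is the limit of its values along increasing finite partitions that
generate the Borel sets~\cite[Chapter~2]{Pin}. So the same three estimates hold
for sufficiently fine finite quantizations of $X,Y,A,B$. These satisfy the
hypothesis of Theorem~\ref{th:1} with $\epsilon=\Theta\big(1/(u^2\log u)\big)$,
while
\[
  -\ing(X,Y,A,B)=\Theta\Big(\sqrt{\epsilon/\log\epsilon^{-1}}\Big)\cdot I(X:Y).
\]
Thus the error in Theorem~\ref{th:1} cannot be replaced by
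$O(\epsilon^{\gamma})$ for any $\gamma>1/2$.

\end{document}
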